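# A short proof of the Morita theorem for inverse quantal frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quijano and Resende proved that two localic étale groupoids are Morita equivalent if and only if their quantales are linked by a bimodule with two inner products satisfying ⟨x,y⟩z = x[y,z]. We give a short proof of the full theorem, including the two equivalences that they quote from groupoid and topos theory. The proof also shows that every invertible bimodule between inverse quantal frames automatically carries such inner products.

## 1. Statements

Groupoids are localic and étale, with domain map $d$ and range map $r$. The product $gg'$ is defined when $rg=dg'$. Throughout, $G$ and $H$ are groupoids, and $Q=\mathcal O(G)$ and $R=\mathcal O(H)$ are their quantales of opens. Quantales of this form are the *inverse quantal frames*. We write $e$ for multiplicative units and $1$ for top elements. Modules are unital modules in sup-lattices, and linear maps preserve all joins.

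Let $G$ act on a locale $X$ with anchor $p:X\to G_0$. We call $X$ a *$G$-sheaf*, or *$Q$-sheaf*, if $p$ is a local homeomorphism. An invariant map $q:X\to M$ is *principal* if it is an open surjection and the *shear map*
$$G_1\times_{G_0}X\to X\times_MX,\qquad (g,\xi)\mapsto(g\xi,\xi)$$
is an isomorphism.

A *bilocale* is a locale $X$ with commuting left $G$- and right $H$-actions, whose anchors $p:X\to G_0$ and $q:X\to H_0$ are each invariant under the other action. It is

- a *bisheaf* if $p$ and $q$ are local homeomorphisms;
- *principal* if $q$ is principal for $G$;
- *biprincipal* if, in addition, $p$ is principal for $H$.

As recalled in §2, the frame of a bisheaf, also written $X$, is a $Q$-$R$-bimodule with inner products $\langle-,-\rangle$ in $Q$ and $[-,-]$ in $R$. Put $\varsigma=p_!$ and $\tau=q_!$. A *section* of a map is an open on which the map restricts to an open embedding. A *bisection* is a section of both $p$ and $q$. The *dual* $X^*$ is $X$ with the actions $\lambda\cdot x\cdot a=a^*x\lambda^*$, for $a\in Q$ and $\lambda\in R$.

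A $Q$-$R$-bimodule $X$ is *invertible* if there are an $R$-$Q$-bimodule $Y$ and bimodule isomorphisms $X\otimes_RY\cong Q$ and $Y\otimes_QX\cong R$.

**Theorem A.** *The following are equivalent.*

1. *$G$ and $H$ are Morita equivalent, that is, connected by a chain of essential equivalences (recalled in §5).*
2. *There are a principal $Q$-$R$-bisheaf $X$ and a principal $R$-$Q$-bisheaf $Y$ with $X\otimes_RY\cong Q$ and $Y\otimes_QX\cong R$.*
3. *Condition 2 holds with $Y=X^*$.*
4. *There is a biprincipal $Q$-$R$-bisheaf.*
5. *The categories of $Q$-sheaves and of $R$-sheaves are equivalent.*
6. *There is an invertible $Q$-$R$-bimodule.*

**Theorem B.** *Let $X$ be a bisheaf, and let $t$ range over its bisections.*

*(a) $X$ is principal if and only if $[1_X,1_X]\ge e_R$ and, for all $t$,*
$$\langle t,t\rangle\le e_Q,\qquad 1_X\tau(t)\le 1_Qt .$$

*(b) $X$ is biprincipal if and only if*
$$\bigvee_t\langle t,t\rangle=e_Q,\qquad \bigvee_t[t,t]=e_R,\qquad \langle x,y\rangle z=x[y,z]\quad(x,y,z\in X).\tag{1}$$
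*In that case the inner products induce isomorphisms $X\otimes_RX^*\cong Q$ and $X^*\otimes_QX\cong R$.*

Every open of a bisheaf is a join of bisections, so it suffices to require the last identity in (1) for bisections.

**Theorem C.** *Every invertible $Q$-$R$-bimodule is a biprincipal bisheaf.*

### Previous results

The equivalence of conditions 1–5, together with Theorem B, is the main result of Quijano and Resende [QR, Theorems 5.13, 5.18, 5.19 and Corollary 5.20]. Theirs is the only proof I know. Lawson and Resende [LR] build on it to develop the Morita theory of pseudogroups.

The proof in [QR] first develops sections of tensor products of sheaves, an extension principle for maps defined on sections, direct images of pairings, and a formula for the inner product. It then proves separate theorems on freeness, transitivity and unique translation of bisections. For condition 1 it transfers to locales a theorem of Mrčun [Mr] on the category of Hilsum–Skandalis maps. For condition 5 it quotes a theorem of Moerdijk [Mo].

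### What is new

We use none of those results. Two arguments replace them.

- For a section $t$, the map $\langle-,t\rangle$ is the inverse image of the orbit map of $t$. This takes two lines to prove, and Theorem B follows directly (§3).
- A short computation with partial units proves Theorem C (§4). To reach condition 4 from any other condition, it is then enough to produce a bare invertible bimodule.

Theorem C and condition 6 are, to my knowledge, new. Theorem C assumes no frame structure, no inner products and no compatibility with the involutions. Condition 6 is ring-style Morita equivalence of unital quantales (see [BV, Me]). The introduction of [QR] says that the general Morita theories of quantales do not coincide with theirs on inverse quantal frames. Theorem A shows that the equivalence relation defined by invertible bimodules does.

## 2. Background

We use the following dictionary, which is also the starting point of [QR]. It does not involve principality or Morita equivalence.

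**(D1) Quantales** [R07]. The product in $Q$ is direct image along the multiplication $m:G_2\to G_1$. The frame of $G_0$ is identified with $\{b\in Q:b\le e\}$. Its elements are self-adjoint and multiply by meet. For $b\le e$ we have
$$r^*(b)=1b,\qquad ab=a\wedge1b,\qquad b1\wedge e=b.$$
Every element of $Q$ is a join of *partial units*, that is, of elements $u$ with $uu^*\le e$ and $u^*u\le e$. These satisfy $uu^*u=u$.

**(D2) Actions** [R12, R15]. A $G$-action on a locale $X$ is the same as a $Q$-module structure on its frame such that $bx=b1_X\wedge x$ for $b\le e$. Here $ax$ is the image of $a\times_{G_0}x$ under the action map, which is open, and $p^*(b)=b1_X$. A map is equivariant exactly when its inverse image is $Q$-linear. Bilocales are the bimodules satisfying these conditions on both sides. In particular, a (bi)module isomorphism between such objects is an equivariant isomorphism of locales.

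**(D3) Sheaves** [R12]. An *inner product* on a left $Q$-module $X$ is a map $\langle-,-\rangle:X\times X\to Q$ that is linear in the first variable and satisfies $\langle x,y\rangle^*=\langle y,x\rangle$. A *basis* is a set $T\subseteq X$ with $x=\bigvee_{t\in T}\langle x,t\rangle t$ for all $x$. The $G$-sheaves are the same as the modules with an inner product admitting a basis. Moreover:

- $\varsigma(x)=\langle x,x\rangle\wedge e$ and $\varsigma(x)x=x$.
- The sections of $p$ are the $t$ such that $\langle x,t\rangle t\le x$ for all $x$.
- Sheaf morphisms correspond, by direct image, to the linear maps $f$ for which there is a linear $f^\dagger$ with $\langle fx,y\rangle=\langle x,f^\dagger y\rangle$, $\ \mathrm{id}\le f^\dagger f$ and $ff^\dagger\le\mathrm{id}$.

The mirror statements hold for right modules, with $[-,-]$ linear in the second variable.

We also use standard facts about locales [JT]. Open maps, open surjections and local homeomorphisms are stable under pullback. Direct images along open maps commute with pullback and satisfy $f_!f^*x=x\wedge f_!1$. An open map with open diagonal is a local homeomorphism. The letters $g,h,k,\xi,\eta$ denote generalized points, so no spatiality is assumed.

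A principal map $q$ is always a local homeomorphism. Indeed, the shear map identifies its diagonal with $\xi\mapsto(\mathrm{id}_{p\xi},\xi)$, which is a pullback of the open embedding $G_0\to G_1$. Hence *every biprincipal bilocale is a bisheaf*.

## 3. Orbit maps and the proof of Theorem B

Let $t$ be a section of a $G$-sheaf $X$. Let $D_t$ be the open sublocale $r^*\varsigma(t)=1\varsigma(t)$ of $G_1$. Its opens are the $a\in Q$ with $a=a\varsigma(t)$. Restricting the action gives the *orbit map*
$$\rho_t:D_t\cong G_1\times_{G_0}t\longrightarrow X .$$
It is equivariant and open, with direct image $a\mapsto at$. Its image is $1_Qt$.

**Lemma 1.** $\rho_t^*(x)=\langle x,t\rangle$.

*Proof.* Since $t=\varsigma(t)t$, the element $\langle x,t\rangle=\langle x,t\rangle\varsigma(t)$ is an open of $D_t$. Let $a$ be any open of $D_t$.

If $a\le\langle x,t\rangle$, then $at\le\langle x,t\rangle t\le x$. If $at\le x$, then $a=a\varsigma(t)\le a\langle t,t\rangle=\langle at,t\rangle\le\langle x,t\rangle$. So $\langle-,t\rangle$ is right adjoint to the direct image. ∎

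**Lemma 2.** *Let $X$ be a $G$-sheaf, $q:X\to M$ an invariant local homeomorphism, and $T$ a cover of $X$ by common sections of $p$ and $q$. The shear map is invertible if and only if every $t\in T$ satisfies*
$$\langle t,t\rangle\le e\quad\text{and}\quad q^*q_!t\le1_Qt .$$
*In that case $\langle x,t\rangle t=x\wedge q^*q_!t$ for all $x\in X$ and $t\in T$.*

*Proof.* The shear map commutes with the second projections to $X$. It is therefore invertible if and only if it is invertible over each $t\in T$. Over $t$ it is the orbit map
$$\rho_t:D_t\longrightarrow X\times_Mt\cong q^*q_!t .$$
This is invertible exactly when its direct and inverse images are mutually inverse. By Lemma 1 their two composites are
$$a\mapsto a\langle t,t\rangle\qquad\text{and}\qquad x\mapsto\langle x,t\rangle t=x\wedge1_Qt .$$
The first is the identity if and only if $\langle t,t\rangle=\varsigma(t)$ (for necessity take $a=\varsigma(t)$), that is, $\langle t,t\rangle\le e$. The second is the identity below $q^*q_!t$ if and only if $q^*q_!t\le1_Qt$. The reverse inequality always holds, which gives the last assertion. ∎

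**Proof of Theorem B.** (a) The open map $q$ is surjective if and only if $\tau(1_X)=e_R$, that is, $[1_X,1_X]\ge e_R$. Also $q^*q_!t=1_X\tau(t)$. Now apply Lemma 2.

(b) Suppose $X$ is biprincipal. Lemma 2 and its mirror image give, for every bisection $t$,
$$\langle t,t\rangle=\varsigma(t),\qquad [t,t]=\tau(t),\qquad \langle x,t\rangle t=x\tau(t),\qquad t[t,z]=\varsigma(t)z .$$
Since $p$ and $q$ are surjective, the first two identities in (1) follow. The third follows by taking joins of
$$\langle x,t\rangle z=\langle x,t\rangle\varsigma(t)z=\langle x,t\rangle\,t\,[t,z]=x\tau(t)[t,z]=x[t,z].$$

Conversely, (1) gives $[1_X,1_X]\ge e_R$, $\ \langle t,t\rangle\le e_Q$, and
$$1_X\tau(t)\le1_X[t,t]=\langle1_X,t\rangle t\le1_Qt.$$
So $X$ is principal by (a), and biprincipal by symmetry.

It remains to deduce the isomorphisms from (1). Since $a=\bigvee_t\langle at,t\rangle$, the quantale $Q$ acts faithfully on $X$. For $\lambda\in R$ we have $\langle x\lambda,y\rangle z=x\lambda[y,z]=x[y\lambda^*,z]=\langle x,y\lambda^*\rangle z$. Hence
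$$\langle x\lambda,y\rangle=\langle x,y\lambda^*\rangle. \tag{2}$$
So $x\otimes y\mapsto\langle x,y\rangle$ defines a bimodule map $X\otimes_RX^*\to Q$. As in [QR], its inverse is $a\mapsto\bigvee_tat\otimes t$, because $\bigvee_t\langle at,t\rangle=a$ and
$$\bigvee_t\langle x,y\rangle t\otimes t=\bigvee_tx[y,t]\otimes t=x\otimes\bigvee_tt[t,y]=x\otimes y .$$
The other isomorphism is symmetric. ∎

## 4. Proof of Theorem C

The next lemma is a version of the fact that adjoint relations are converse to each other [FS].

**Lemma 3.** *Let $a,c$ be elements of an inverse quantal frame with $ac\le e$.*

*(i) $ac$ is the join of the elements $uu^*$, where $u$ is a partial unit with $u\le a$ and $u^*\le c$.*

*(ii) If also $ca\le e$, $aca=a$ and $cac=c$, then $c=a^*$.*

*Proof.* (i) Each such $uu^*$ lies below $ac$. Conversely, $ac$ is a join of products $b=vw\le e$ of partial units $v\le a$ and $w\le c$. Put $u=bv\le v$. Then $u^*=v^*vw\le c$ and $uu^*=bvv^*vw=b$.

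(ii) By (i), $c=c(ac)=\bigvee cuu^*\le(ca)a^*\le a^*$. Symmetrically $a\le c^*$. ∎

Let $X$ be an invertible bimodule with inverse $Y$.

**Step 0: associative products.** This is the usual passage from an equivalence to a Morita context. Write the isomorphism $X\otimes_RY\to Q$ as $x\otimes y\mapsto xy$. The functor $X\otimes_R-$ is fully faithful on bimodules. So there is a unique isomorphism $Y\otimes_QX\to R$, written $y\otimes x\mapsto yx$, with $x_0(yx)=(x_0y)x$. Then
$$x_0\bigl((yx)y_0\bigr)=(x_0y)(xy_0)=x_0\bigl(y(xy_0)\bigr),$$
and faithfulness gives $(yx)y_0=y(xy_0)$. We may therefore omit brackets.

Since both isomorphisms are surjective, we can write
$$e_Q=\bigvee_ix_iy_i,\qquad e_R=\bigvee_jw_jz_j\qquad(x_i,z_j\in X;\ \ y_i,w_j\in Y).$$

**Step 1: there are enough partial isomorphisms.** Let $P$ be the set of pairs $(t,t')\in X\times Y$ with
$$tt'\le e_Q,\qquad t't\le e_R,\qquad tt't=t,\qquad t'tt'=t' .$$
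We claim that
$$\bigvee_Pt't=e_R\qquad\text{and}\qquad\bigvee_Ptt'=e_Q. \tag{3}$$
By symmetry it suffices to show that $c=\bigvee_Pt't$ equals $e_R$. For this we may ignore the last two conditions defining $P$. Indeed, if $(t,t')$ satisfies the first two, then $(tt't,\,t'tt')$ lies in $P$ and has the same two products.

If $(t,t')\in P$ and $v\in R$ is a partial unit, then $(tv^*,vt')$ satisfies the first two conditions. Hence $vcv^*\le c$, and so $vc=vcv^*v\le cv$. Taking the join over $v$ gives $1c\le c1$.

Now fix $i$ and $j$, and note that $(x_iw_j)(z_jy_i)\le x_iy_i\le e_Q$. Let $u$ be a partial unit with $u\le x_iw_j$ and $u^*\le z_jy_i$. Put
$$t=uz_j,\qquad t'=w_ju^* .$$
Then $t\le x_iw_jz_j\le x_i$ and $t'\le w_jz_jy_i\le y_i$, so $tt'\le e_Q$. Also $t't\le w_jz_j\le e_R$. Thus $t't\le c$, and
$$uu^*=uu^*uu^*\le(x_iw_j)\,u^*u\,(z_jy_i)=x_i\,t't\,y_i\le x_icy_i .$$
By Lemma 3(i), $(x_iw_j)(z_jy_i)\le x_icy_i$. Taking the join over $i$ and $j$ gives $e_Q\le\bigvee_ix_icy_i$. Therefore
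$$e_R=\bigvee_jw_je_Qz_j\le\bigvee_{i,j}(w_jx_i)\,c\,(y_iz_j)\le1c1\le c1 .$$
So $e_R=c1\wedge e_R=c$, which proves (3).

**Step 2: the inner products.** Let $(s,s'),(t,t')\in P$. Since $s's$ and $t't$ commute, the elements $st'$ and $ts'$ of $Q$ satisfy the hypotheses of Lemma 3(ii). Hence $(ts')^*=st'$. Likewise $(s't)^*=t's$ in $R$.

For $x,z\in X$ define
$$\langle x,z\rangle=\bigvee_{(s,s')\in P}(xs')(zs')^*,\qquad [x,z]=\bigvee_{(s,s')\in P}(s'x)^*(s'z).$$
These are inner products. For $(t,t')\in P$, (3) gives
$$\langle x,t\rangle=\bigvee_{(s,s')}xs'st'=xt',\qquad [t,z]=\bigvee_{(s,s')}t'ss'z=t'z .$$
By (3) again, the set $T$ of first components of pairs in $P$ is a basis for both inner products. By (D2) and (D3), $X$ is a bisheaf and $T$ consists of bisections.

The set $T$ covers $X$. Indeed, $1_X=\bigvee_P(1_Xt')t$ is a join of elements $ut$ with $u$ a partial unit of $Q$, and $(ut,t'u^*)\in P$.

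Finally, for $(t,t')\in P$ we have
$$\langle t,t\rangle=tt'\le e_Q,\qquad\tau(t)=t't,\qquad1_X\tau(t)=(1_Xt')t\le1_Qt .$$
So $q$ is surjective by (3), and principal by Lemma 2. Symmetrically, $p$ is principal. ∎

## 5. Proof of Theorem A

Theorem B gives 4⇒3. The implications 3⇒2⇒6 are trivial, and Theorem C gives 6⇒4. We finish by proving 4⇒1⇒6 and 4⇒5⇒6. The constructions are the classical ones: bibundles [Mr, MZ], induction of Hilbert modules [Ri], and relations in a topos [FS, HS].

Recall that a functor $\phi:H\to G$ is an *essential equivalence* if two conditions hold.

- The map $d\pi_1:G_1\times_{r,\phi}H_0\to G_0$ is an open surjection.
- $\phi$ is fully faithful: given $\eta,\eta'$ in $H_0$ and $g$ with $dg=\phi\eta$ and $rg=\phi\eta'$, there is a unique $h$ with $dh=\eta$, $rh=\eta'$ and $\phi h=g$.

**4⇒1.** Let $X$ be biprincipal. Define a groupoid $K$ with $K_0=X$. Its arrows are the triples $(\xi,g,h)$ with $dg=p\xi$ and $dh=q\xi$. Such an arrow has domain $\xi$ and range $g^{-1}\xi h$, and arrows compose by multiplying in $G$ and $H$. The domain map is a composite of pullbacks of the domain maps of $G$ and $H$, so $K$ is étale.

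The projection $K\to G$ is fully faithful. Indeed, given $\xi,\xi'$ and $g$ with $dg=p\xi$ and $rg=p\xi'$, principality of $p$ gives a unique $h$ with $\xi h=g\xi'$. The map $d\pi_1$ is an open surjection because $\pi_1$ is a pullback of $p$. So $K\to G$ is an essential equivalence, and symmetrically so is $K\to H$.

**1⇒6.** Invertible bimodules are closed under inverses and tensor products, so it suffices to treat one essential equivalence $\phi:H\to G$. Put $X=G_1\times_{r,\phi}H_0$, with
$$p(g,\eta)=dg,\qquad q(g,\eta)=\eta,\qquad k\,(g,\eta)\,h=(kg\,\phi(h),\,rh).$$
The map $p$ is an open surjection by hypothesis, and $q$ is one because it is a pullback of $r$.

Consider points $(g,\eta)$ and $(g',\eta')$. If $\eta=\eta'$, the unique arrow of $G$ carrying the first to the second is $g'g^{-1}$. If $dg=dg'$, full faithfulness applied to $g^{-1}g'$ gives a unique arrow of $H$ doing so. Thus $X$ is biprincipal, and so it is invertible by Theorem B.

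**4⇒5.** Let $X$ be biprincipal and let $N$ be an $R$-sheaf. On $X\otimes_RN$ put
$$\langle x\otimes n,\;y\otimes n'\rangle=\bigl\langle x\langle n,n'\rangle,\,y\bigr\rangle .$$
By (2) this is a well-defined inner product. The elements $s\otimes t$, with $s$ a section of $X$ and $t$ a section of $N$, form a basis:
$$\bigvee_{s,t}\bigl\langle x\langle n,t\rangle,s\bigr\rangle s\otimes t=\bigvee_tx\langle n,t\rangle\otimes t=x\otimes n .$$
If $f,f^\dagger$ satisfy the conditions in (D3), then so do $\mathrm{id}\otimes f$ and $\mathrm{id}\otimes f^\dagger$. Thus $X\otimes_R-$ is a functor from $R$-sheaves to $Q$-sheaves, and likewise $X^*\otimes_Q-$ is a functor in the other direction.

By Theorem B, both composites are naturally isomorphic to the identity on underlying modules. By (D2) these isomorphisms are isomorphisms of sheaves.

**5⇒6.** In the topos of $G$-sheaves, products are fibre products over $G_0$, subobjects are invariant opens, and images are direct images. Let $\mathrm{Rel}(A,B)$ be the sup-lattice of subobjects of $A\times B$. Composition of relations, written from left to right, is associative and preserves joins. An equivalence of categories preserves all this structure.

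Let $A_G$ be the sheaf $d:G_1\to G_0$, on which $G$ acts by multiplication. It has two properties.

*(i) $\mathrm{Rel}(A_G,A_G)\cong Q$ as unital quantales.* Define $\delta:A_G\times A_G\to G_1$ and a map $\sigma$ in the opposite direction by
$$\delta(g,g')=g^{-1}g',\qquad\sigma(k)=(\mathrm{id}_{dk},k).$$
The map $\delta$ is invariant and $\delta\sigma=\mathrm{id}$. Since $(g,g')=g\cdot\sigma\delta(g,g')$, every invariant open $W$ equals $\delta^*\sigma^*W$. So $\delta^*$ is an order isomorphism from $Q$ to $\mathrm{Rel}(A_G,A_G)$, and it sends $e$ to the diagonal.

The projection $(g,g',g'')\mapsto(g,g'')$ is the pullback of $m$ along $\delta$, via $(g,g',g'')\mapsto(g^{-1}g',\,g'^{-1}g'')$. Direct images commute with pullback, so the composite of the relations $\delta^*a$ and $\delta^*a'$ is $\delta^*(aa')$.

*(ii) For every $G$-sheaf $N$, the identity relation of $N$ is a join of relations that factor through $A_G$.* For a section $t$ of $N$, the orbit map $\rho_t$ is a morphism to $N$ from the subobject $D_t$ of $A_G$. Let $f_t\in\mathrm{Rel}(A_G,N)$ be its graph and $f_t^\circ$ the converse. Then $f_t^\circ f_t$ is the diagonal of the image $1_Qt$, and these images cover $N$.

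Now assume condition 5, and let $B$ be the $G$-sheaf corresponding to $A_H$. By (i),
$$X=\mathrm{Rel}(A_G,B)\qquad\text{and}\qquad Y=\mathrm{Rel}(B,A_G)$$
are a $Q$-$R$-bimodule and an $R$-$Q$-bimodule. By (ii), applied in each of the two toposes, we can write $e_Q=\bigvee_ix_iy_i$ and $e_R=\bigvee_jw_jz_j$ with $x_i,z_j\in X$ and $y_i,w_j\in Y$.

The composition map $X\otimes_RY\to Q$ has inverse $a\mapsto\bigvee_iax_i\otimes y_i$, because $\bigvee_iax_iy_i=a$ and
$$\bigvee_ixyx_i\otimes y_i=x\otimes\bigvee_iyx_iy_i=x\otimes y .$$
Symmetrically $Y\otimes_QX\cong R$. This completes the proof of Theorem A. ∎

## 6. A complement: principal sheaves

Lemma 2 also gives [QR, Theorem 5.10], without the hypothesis made there that $X\to X/G$ is a local homeomorphism. We use two more standard facts: the frame of $X/G$ consists of the opens $x$ with $1_Qx=x$ [R15], and every element $1a$ of $Q$ has the form $1b$ with $b\le e$ [R07].

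**Corollary.** *For a $G$-sheaf $X$, the quotient map $q:X\to X/G$ is principal if and only if the sections $t$ with $\langle t,t\rangle\le e$ cover $X$. In that case they are exactly the common sections of $p$ and $q$.*

*Proof.* Let $t$ be a section with $\langle t,t\rangle\le e$. As in Lemma 2, $a\mapsto at$ is a module isomorphism from the opens of $D_t$ to the opens below $1_Qt$. It sends $\varsigma(t)$ to $t$. The invariant opens of $D_t$ are the $1b$ with $b\le\varsigma(t)$, and $1b\wedge\varsigma(t)=b$. Hence $x\mapsto x\wedge t$ is a bijection from the invariant opens below $1_Qt$ to the opens below $t$. This says that $t$ is a section of $q$ with image $1_Qt$.

If such $t$ cover $X$, then $q$ is a surjective local homeomorphism, and it is principal by Lemma 2. Conversely, if $q$ is principal, it is a local homeomorphism. The common sections of $p$ and $q$ then cover $X$, and they satisfy $\langle t,t\rangle\le e$ by Lemma 2. ∎
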